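\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{introA}{Theorems \ref{th:data} and \ref{th:count}}
\newtheorem*{introB}{Theorem \ref{th:compare}}
\newtheorem*{introC}{Theorem \ref{th:type}}
\newtheorem*{introD}{Theorem \ref{th:spaces}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ombas}{\ensuremath{\Omega BAs}}
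\newcommand{\ombe}{\ensuremath{\Omega BE}}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\title{$E_\infty$-algebras in Morse theory and the homotopy type of a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on the perturbed gradient trees of Abouzaid, Mescher and Mazuir, we show that tree counts make the integral Morse cochains of any closed manifold into an $E_\infty$-algebra, and that this algebra is equivalent to the singular cochains. The structure extends Mazuir's \ombas-algebra structure. It needs neither an orientation of the manifold nor a twist of the differential, and it is coherently functorial under smooth maps. We then prove that the same counts, performed in the universal cover, are a complete invariant of the homotopy type, with no hypothesis on the fundamental group or on the higher homotopy groups. For this we extend Mandell's theorem on cochains and homotopy type to simply connected spaces which carry a group action and need not be of finite type.
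\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent\textbf{\textit{Outline of the paper and main results}} --- Let $f$ be a Morse function on a closed oriented manifold $M$. In \cite{MazI}, Mazuir attaches to each stable ribbon tree an operation on the Morse cochains $C^*(f)$, which counts the perturbed gradient trees of that shape. He proves that these operations obey the relations of the operad \ombas, a resolution of the associative operad, and that two-colored trees give continuation morphisms. In even dimension the relations are obtained there only in a twisted form. An associative structure forgets much of the topology of $M$, for instance its Steenrod operations. We ask how much of $M$ can be recovered by counting trees, and show that its whole homotopy type can.

Part 1 introduces \emph{operads of trees}, which are cellular operads whose points carry metric trees. The associahedra and the multiplihedra give two examples. The main one is the Boardman--Vogt resolution $W\cE$ of the Barratt--Eccles operad. Its cellular chains form an $E_\infty$-operad \ombe\ containing \ombas. A colored version $W\cE_I$ encodes homotopy coherent diagrams indexed by a finite poset $I$.

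In Part 2 we realize these operads in Morse theory. Manifolds are closed but need not be orientable, and coefficients are integral.

\begin{introA}
Every operad of trees $\cP$ has admissible perturbation data, and admissible data on a cellular suboperad extend to $\cP$. For any admissible data, the signed counts of rigid perturbed gradient trees make the Morse cochains into a $C_*(\cP)$-algebra.
\end{introA}

\begin{introB}
The \ombe-algebra $C^*(f)$ is equivalent to the $E_\infty$-algebra of singular cochains $C^*(M;\Z)$. More generally, for a diagram of closed manifolds and smooth maps indexed by $I$, the coherent diagram of $E_\infty$-algebras defined by tree counts is equivalent to the diagram of singular cochains.
\end{introB}

\noindent In particular Mazuir's algebras and morphisms hold untwisted in all dimensions, and each of his algebras extends to an \ombe-algebra (Corollary \ref{cor:untwisted}). The proofs use no gluing. We cut the long edges of a tree down to a large finite length, and show that the resulting maps $M\to M^n$ respect a filtration by sublevel sets. The relations, with their signs, then follow from the functoriality of relative homology.

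By Mandell's theorem \cite{Man}, the algebra $C^*(f)$ determines the homotopy type of $M$ among nilpotent manifolds. It cannot do so in general, since a homology sphere has the same $E_\infty$-algebra of cochains as a sphere. In Part 3 we remove this hypothesis by lifting the trees to the universal cover. This gives a $\pi_1(M)$-equivariant \ombe-coalgebra $C_*(\tilde f)$.

\begin{introC}
Two closed connected manifolds are homotopy equivalent if and only if their equivariant Morse coalgebras are equivalent, for some identification of their fundamental groups.
\end{introC}

\noindent Mandell's theorem does not suffice here. It is not equivariant, and the universal cover of a closed manifold need not be of finite type. We prove the following replacement.

\begin{introD}
Two simply connected spaces with an action of a group $\pi$ are Borel equivalent if their $E_\infty$-coalgebras of integral chains are Borel equivalent.
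\end{introD}

\noindent\textbf{\textit{Earlier work}} --- Counting gradient trees goes back to Fukaya \cite{Fuk}. Abouzaid \cite{Abo} introduced the perturbations used here, and proved that the resulting $A_\infty$-algebra is equivalent to the algebra of cochains. See also Mescher \cite{Mes} and Abbaspour--Laudenbach \cite{AL}. Higher homotopies between continuation morphisms are constructed in \cite{MazII}. Cazassus \cite{Caz} makes the Morse complex into an $\infty$-functor with values in $A_\infty$-coalgebras, and Clivio--Riegel \cite{CR} construct $A_\infty$-structures with differential graded coefficients. These results concern associative structures. On cohomology, Steenrod squares and more general operations are obtained from graph flows by Cohen--Norbury \cite{CN} and Fromm \cite{Fro}. We know of no earlier construction of the full $E_\infty$-structure by tree counts. Reading counts as intersection numbers in sublevel sets is the classical method of \cite{Mil} for the differential.

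The proof of Theorem \ref{th:spaces} follows the strategy of \cite{Man}, where the arithmetic square and the free loop space already appear. Its $p$-adic input consists of two theorems of Bachmann--Burklund \cite{BB} and Riedel \cite{Rie}, and we borrow from \cite{BB} the use of pro-objects and of polynomiality. What we add is an arithmetic square for coalgebras without finiteness assumptions, and a retraction which is natural enough to be made equivariant. Rivera--Wierstra--Zeinalian \cite{RWZ} treat arbitrary fundamental groups by means of simplicial coalgebras. These are strictly cocommutative, a structure which tree counts do not provide. For other algebraic models of integral homotopy types see \cite{Smi,Ste,Yua}.

\part{Algebra}

\section{Cellular operads and metric trees}

\subsection{Cellular operads}

Spaces are compactly generated and $I$ is a finite poset. Operads are symmetric, $I$-colored, and have no operation of arity $0$. We write $\cP(i_1,\dots,i_n;i)$ for the space of operations with output color $i$.

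\begin{definition}
A \emph{cellular operad} is the union $\cP$ of a sequence of operads $\cP_0\subset\cP_1\subset\cdots$ of the following kind. The operad $\cP_0$ consists of the identities. The operad $\cP_{\alpha+1}$ is obtained by freely attaching an oriented closed ball $D_a$, of dimension $|a|$, along a map from $\partial D_a$ to the $(|a|-1)$-skeleton of some $\cP_\alpha(i_1,\dots,i_n;i)$. We call $a$ a \emph{generating cell}. A \emph{cellular suboperad} is generated by a set of generating cells and contains their boundaries.
\end{definition}

Every point of $\cP$ is uniquely a composite of interior points of generating cells. The spaces of $\cP$ are CW complexes, whose cells are products of generating cells. The cellular chains $C_*(\cP)$ form a quasi-free dg operad on the generating cells.

\subsection{Operads of trees}\label{ss:trees}

An \emph{$I$-tree} is a rooted tree with leaves numbered $1,\dots,n$ and with edges colored by $I$, subject to two rules. At each vertex, the color of the outgoing edge is at most that of each incoming edge. Each vertex has at least one incoming edge, and the inequality is strict if it has only one.

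An edge is then determined by its \emph{label}, which is its color together with the set of leaves above it. A \emph{metric} $I$-tree has a length $l_e\in\,]0,+\infty]$ on each internal edge $e$. We put $l_e=0$ for the other labels. This embeds the metric $I$-trees with given external colors in a cube, in which letting a length tend to $0$ collapses the edge. Grafting along an edge of length $+\infty$ makes these spaces into an operad $\mathrm{Tree}_I$. Its identities are the trees without vertices.

\begin{definition}
An \emph{operad of trees} is a cellular operad $\cP$ with a morphism $t:\cP\to\mathrm{Tree}_I$. We require that, on the interior of each generating cell, the underlying $I$-tree of $t(p)$ is constant and has a vertex, and its internal lengths are finite and smooth.
\end{definition}

Decomposing $p$ into interior points of generating cells thus amounts to cutting $t(p)$ along its infinite internal edges. There are three examples.

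\begin{enumerate}[label=(\roman*)]
\item The compactified spaces $\overline{\cT}_n$ of stable metric ribbon trees, with the leaves numbered in all possible ways, form an operad of trees $WAs$. Its generating cells are the cubes $\overline{\cT}_n(t)$, and $C_*(WAs)=\ombas$ \cite[Part 1]{MazI}.
\item Let $I=\{0<1\}$. Two copies of $WAs$ and the cells $\overline{\mathcal{CT}}_n(t_g)$ of two-colored metric trees of \cite[Part 1]{MazI} generate an operad of trees. Edges have color $1$ above the gauge and color $0$ below it. An algebra over its chains is a pair of \ombas-algebras together with an \ombas-morphism.
\item Let $\cE(k)=|E\Sigma_k|$, $k\geqslant1$, be the Barratt--Eccles operad \cite{BE}. A point of $W\cE_I$ is a metric $I$-tree in which each vertex with $k$ incoming edges carries a point of $\cE(k)$. Reordering the incoming edges acts on this point, and collapsing an edge composes the points at its ends. This is a Boardman--Vogt construction \cite{BV,BM}. Its generating cells are products of one nondegenerate simplex for each vertex and one interval $[0,+\infty]$ for each internal edge, with one representative in each of the free $\Sigma_n$-orbits.
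\end{enumerate}

When $I$ is a point we write $W\cE$, and we set $\ombe:=C_*(W\cE)$. A vertex of $\cE(k)$ is an ordering of the incoming edges, so $WAs$ is a cellular suboperad of $W\cE$.

\subsection{Coalgebras}\label{ss:dictionary}

A \emph{coalgebra} over a dg operad is a family of chain complexes $C_i$ with a morphism from this operad to the coendomorphism operad $\mathrm{Hom}(C_i,C_{i_1}\otimes\dots\otimes C_{i_n})$. Our chain complexes are degreewise free and non-negatively graded. Transposition with the Koszul rule makes their duals into an algebra.

Let $Com_I$ have one operation $(i_1,\dots,i_n;i)$ whenever $n\geqslant 1$ and $i\leqslant i_k$ for all $k$, and no other. Its coalgebras in a symmetric monoidal $\infty$-category are the functors from $I$ to non-counital $E_\infty$-coalgebras \cite[Theorem 2.4.3.18]{Lur}. Shrinking all lengths to $0$ shows that the nonempty spaces of $W\cE_I$ are contractible. Hence $C_*(W\cE_I)\to\Z[Com_I]$ is a quasi-isomorphism.

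We use the standard passage from dg operads to operads enriched in the derived $\infty$-category $\cD$ of $\Z$ (see \cite{CH,PRY}). Through it, \emph{a $C_*(W\cE_I)$-coalgebra defines a functor from $I$ to non-counital $E_\infty$-coalgebras in $\cD$}. This is compatible with strict morphisms and with restriction to subposets. No rectification in the other direction is needed. Equivalences of coalgebras, and dually of algebras, are meant in this $\infty$-categorical sense.

For $I=\{0<1\}$ we call such a structure an \emph{\ombe-morphism} $C_0\to C_1$. Its \emph{linear part} is the operation of the tree with one leaf and one vertex. The morphism is an equivalence exactly when its linear part is a quasi-isomorphism.

\section{Filtered actions}

We fix a discrete group $\pi$, which may be trivial. In this section $\pi$ acts freely on the spaces $X_i$, diagonally on their products and trivially on operads. All maps are equivariant.

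\subsection{Definitions}

A space $X$ with an exhaustive invariant filtration $F_0X\subset F_1X\subset\cdots$ is \emph{good} if, forgetting $\pi$, it is filtered homotopy equivalent to a CW complex with its skeleta. We set $F_{-1}X=\emptyset$ and $C_k(X)=H_k(F_kX,F_{k-1}X)$. Products are filtered by
\[F_m(X\times Y)=\bigcup_{k+l=m}F_kX\times F_lY .\]
The following facts carry over from CW complexes. Products of good spaces are good, the cross product makes $C_*$ a symmetric monoidal functor, $C_*(X)$ computes $H_*(X)$, and the pair $(X,F_mX)$ is $m$-connected.

Let $\cP$ be an operad of trees, and let $i\mapsto X_i$ be a functor from $I$ to good spaces. Its maps are not required to be filtered. An \emph{action} of $\cP$ is a continuous family of maps
\[g_p:X_i\longrightarrow X_{i_1}\times\dots\times X_{i_n},\qquad p\in\cP(i_1,\dots,i_n;i),\]
compatible with compositions, identities and permutations. The maps $X_i\to X_{i_k}$ define the \emph{diagonal action}.

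An action is \emph{filtered on a generating cell} $a$ if $g_p(F_k)\subset F_{k+|a|}$ for all $p\in D_a$ and all $k$. It is \emph{filtered} if this holds for every $a$. Applying $C_*$ to a filtered action gives a $C_*(\cP)$-coalgebra structure on the complexes $C_*(X_i)$. This structure is constant along paths of filtered actions.

\begin{definition}
We denote by $\Act(\cP)$ the space of paths of actions $(g^u)_{u\in[0,1]}$ such that $g^0$ is the diagonal action and $g^1$ is filtered. A point of $\Act(\cP)$ \emph{induces} the coalgebra defined by $g^1$.
\end{definition}

\subsection{Two extension lemmas}

\begin{lemma}\label{lem:extend}
Let $\cP$ be obtained from $\cP'$ by attaching one cell $a$, with output color $i$.
\begin{enumerate}[label=(\roman*)]
\item The restriction $\Act(\cP)\to\Act(\cP')$ has the path lifting property.
\item It is surjective if $X_i$ is a CW complex, filtered by its skeleta, whose cells are freely permuted by $\pi$.
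\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the space of maps $X_i\to\prod_kX_{i_k}$, and let $Y'\subset Y$ consist of those which raise the filtration by at most $|a|$. Lifting a point of $\Act(\cP')$ means extending a given map $\partial D_a\times[0,1]\cup D_a\times\{0\}\to Y$ over $D_a\times[0,1]$, in such a way that $D_a\times\{1\}$ is sent to $Y'$.

For (i), we first lift the path at $u=1$, using the homotopy extension property of $(D_a,\partial D_a)$ with values in $Y'$. The lift is then prescribed on all the faces of $D_a\times[0,1]\times[0,1]$ but one, and this union of faces is a retract.

For (ii), we choose any extension with values in $Y$. At $u=1$ it is a map $D_a\times X_i\to\prod_kX_{i_k}$ which sends $\partial D_a\times F_k$ into $F_{k+|a|-1}$. The target is $m$-connected relative to $F_m$ for every $m$. Working one orbit of cells at a time, we can therefore deform this map to a filtered map, relative to $\partial D_a\times X_i$. We absorb this homotopy into the extension.
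\end{proof}

\begin{lemma}\label{lem:rectify}
Let $(g^{T,u})$, for $T\geqslant0$ and $u\in[0,1]$, be a continuous family of actions with $g^{T,0}$ diagonal. Suppose that, for each generating cell $a$, the action $g^{T,1}$ is filtered on $a$ for all large $T$. Then the operation attached to each $a$ is independent of $T$ for large $T$. These operations form a $C_*(\cP)$-coalgebra, which is induced by a point of $\Act(\cP)$.
\end{lemma}

\begin{proof}
Choose an increasing sequence $T_\alpha$ such that $(g^{T,u})_u$ restricts to a point $z^T_\alpha\in\Act(\cP_\alpha)$ for all $T\geqslant T_\alpha$. These points lie in a single path component $Z_\alpha$, which proves the first claim.

Suppose that $w_\alpha\in Z_\alpha$ has been chosen, and let $T\geqslant T_{\alpha+1}$. By Lemma \ref{lem:extend}(i), a path from $z^T_\alpha$ to $w_\alpha$ lifts to a path starting at $z^T_{\alpha+1}$. Its endpoint $w_{\alpha+1}\in Z_{\alpha+1}$ extends $w_\alpha$. The $w_\alpha$ assemble to the required point.
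\end{proof}

\subsection{Comparison with singular chains}

Consider operations $C_*(S)\to C_*(S)^{\otimes n}$ which are natural in the semi-simplicial set $S$. Suppose that $C_*(W\cE_I)$ acts through such operations, its $0$-cells acting on vertices by the diagonal. Composing with the maps of a diagram $(S_i)_{i\in I}$ makes $(C_*(S_i))$ a coalgebra. We call this a \emph{natural structure}.

Natural structures are the usual models for the $E_\infty$-coalgebras of chains \cite{HS}. Indeed $C_*(S)$ is the homotopy colimit, over the simplices of $S$, of the coalgebras $C_*(\Delta^q)$, and the augmentation identifies each of these with $\Z$.

\begin{lemma}\label{lem:natural}
For the diagram of geometric realizations $(\|S_i\|)_{i\in I}$, some point of $\Act(W\cE_I)$ induces a natural structure.
\end{lemma}

\begin{proof}
A family of maps $\Delta^q\to(\Delta^q)^n$ which commute with the face inclusions defines a natural map $\|S\|\to\|S\|^n$. We construct such families
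\[D_a\times[0,1]\times\Delta^q\longrightarrow(\Delta^q)^n\]
by induction on the generating cell $a$, and then on $q$. They are to be diagonal at $u=0$, and to take values in the $(|a|+q)$-skeleton at $u=1$.

The map is already prescribed over $\partial(D_a\times\Delta^q)$. At $u=1$ it sends this sphere to the $(|a|+q-1)$-skeleton, so it extends to a map from $D_a\times\Delta^q$ to the $(|a|+q)$-skeleton. We then fill in $D_a\times[0,1]\times\Delta^q$ by convexity. By naturality, composing with the maps $\|S_i\|\to\|S_{i_k}\|$ gives a path of actions.
\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that $(C_*(X_i))$ is a coalgebra induced by a point of $\Act(W\cE_I)$. Then it is $\pi$-equivariantly equivalent, as a diagram of $E_\infty$-coalgebras, to the diagram of singular chains of the $X_i$.
\end{proposition}

\begin{proof}
Let $J=I\times\{0<1\}$. We define a diagram on $J$ by $X_{(i,0)}=\|\mathrm{Sing}\,X_i\|$ and $X_{(i,1)}=X_i$, using the evaluation maps $X_{(i,0)}\to X_{(i,1)}$. The operad $W\cE_J$ contains two disjoint copies of $W\cE_I$. On the first we take the point given by Lemma \ref{lem:natural}, and on the second the given point.

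Every other generating cell has its output color in $I\times\{0\}$. By Lemma \ref{lem:extend}(ii), we can extend to a point of $\Act(W\cE_J)$. The induced coalgebra defines a functor on $I\times\{0<1\}$, that is, a natural transformation between the two diagrams. Its linear parts come from filtered maps homotopic to the evaluation maps, which are weak equivalences. They are therefore quasi-isomorphisms.
\end{proof}

\part{Geometry}

\section{Algebra structures on the Morse cochains}

\subsection{Conventions}

Let $f$ be a Morse function on a closed manifold $M$, with a Morse--Smale metric. As in \cite{MazI}, $W^S(x)$ and $W^U(x)$ are the stable and unstable manifolds of $-\nabla f$, and $|x|=\dim W^S(x)=\operatorname{codim}W^U(x)$. We orient each $W^S(x)$. This coorients $W^U(x)$, and no orientation of $M$ is needed.

We will read trees from the root to the leaves, and so we denote by $\phi^s$ the flow of $+\nabla f$. Under $\phi^s$, the points of $W^U(x)$ tend to $x$ as $s\to+\infty$, and those of $W^S(x)$ tend to $x$ as $s\to-\infty$.

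By Smale \cite[Theorem B]{Sma}, there is a Morse function $h$ with the following properties. It has the same critical points as $f$ and equals $-f$ plus a constant near each of them. It satisfies $h(x)=|x|$, and it has negative derivative along the nonconstant trajectories of $\phi$. We set
\[F_kM=\{h\leqslant k+\tfrac12\}.\]
Each $F_k$ is obtained from $F_{k-1}$ by attaching $k$-handles, so this filtration is good. The group $C_k(M)$ is free on the discs
\[B_y=W^S(y)\cap\{h\geqslant k-\tfrac12\},\qquad |y|=k,\]
and the differential counts gradient trajectories \cite[\S7]{Mil}. This is the Morse chain complex $C_*(f)$, and $C^*(f)$ is its dual. For a covering $\tilde M\to M$, the lifted filtration gives a complex $C_*(\tilde f)$ which is free on the lifts of the critical points.

From now on we fix a diagram of closed manifolds $(M_i)_{i\in I}$ and smooth maps $\rho_{ij}:M_i\to M_j$, with a Morse--Smale pair on each $M_i$. We also fix a lift of this diagram to principal $\pi$-coverings $\tilde M_i$.

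\subsection{Perturbed Morse gradient trees}

Choose a smooth function $\lambda$ such that $\lambda(l)=l/2$ for $l\leqslant2$, $1\leqslant\lambda(l)\leqslant l/2$ for $l\geqslant2$, and $\lambda(l)=2$ for large $l$. External edges have length $+\infty$. At each vertex adjacent to an edge $e$, the \emph{collar} of $e$ is the segment of length $\lambda(l_e)$ starting at this vertex. The rest of $e$ is its \emph{free segment}.

A \emph{perturbation datum} on a metric $I$-tree assigns to each collar $b$, of color $i$, an element $\X_b$ of the Fréchet space $C^0([0,1],\mathrm{Vect}(M_i))$. We view it, after rescaling $[0,1]$, as a time-dependent vector field along $b$.

Suppose that the internal lengths are finite. A \emph{perturbed gradient tree} is a path in $M_i$ on each edge of color $i$. It runs towards the root, and follows $-\nabla f_i+\X_b$ on the collars and $-\nabla f_i$ on the free segment. At a vertex with outgoing color $i$, the endpoint of an incoming edge of color $j$ must be the image under $\rho_{ij}$ of the endpoint of the outgoing edge.

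\begin{definition}
A \emph{choice of perturbation data} on an operad of trees $\cP$ is a perturbation datum on $t(p)$ for every $p\in\cP$, compatibly with grafting and permutations. On each generating cell $D_a$, we require $p\mapsto\X_b(p)$ to be continuous and bounded on the open set where the edge of $b$ is present, and smooth on the interior $\mathring D_a$.
\end{definition}

\subsection{Moduli spaces}

Let $p\in\mathring D_a$. A perturbed gradient tree is determined by its value $q$ at the outer end of the collar of the root. Its values at the outer ends of the collars of the leaves define the \emph{holonomy}
\[g_p:M_i\longrightarrow M_{i_1}\times\dots\times M_{i_n}.\]
The perturbed gradient trees from $x_1,\dots,x_n$ to $y$ form the space
\[\cT_a(y;x_1,\dots,x_n)=\Big\{(p,q)\in\mathring D_a\times W^S(y)\ :\ g_p(q)\in\prod_kW^U(x_k)\Big\}.\]

\begin{definition}
A choice of perturbation data is \emph{admissible} if, for all $a,y,x_1,\dots,x_n$, the map $(p,q)\mapsto g_p(q)$ on $\mathring D_a\times W^S(y)$ is transverse to $\prod_kW^U(x_k)$.
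\end{definition}

The moduli space is then a manifold of dimension $|a|+|y|-\sum|x_k|$. When this dimension is $0$, each point gives an isomorphism from $T_pD_a\oplus T_qW^S(y)$ to the direct sum of the normal spaces of the $W^U(x_k)$. We count the point with the sign of this isomorphism. In the coverings we use the lifted vector fields. A tree together with a lift of $y$ then determines lifts of the $x_k$.

\begin{theorem}\label{th:data}
Let $\cP$ be an operad of trees. Every admissible choice of perturbation data on a cellular suboperad extends to an admissible choice on $\cP$. In particular admissible choices exist.
\end{theorem}

\begin{theorem}\label{th:count}
For any admissible choice, the $0$-dimensional moduli spaces are finite. The operations
\[\Delta_a(y)=\sum_{\sum|x_k|=|y|+|a|}\#\cT_a(y;x_1,\dots,x_n)\ x_1\otimes\dots\otimes x_n\]
make the complexes $C_*(f_i)$ into a $C_*(\cP)$-coalgebra, and their transposes make the complexes $C^*(f_i)$ into a $C_*(\cP)$-algebra. The same formula makes the complexes $C_*(\tilde f_i)$ into a $\pi$-equivariant $C_*(\cP)$-coalgebra.
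\end{theorem}

\begin{theorem}\label{th:compare}
Let $\cP=W\cE_I$, with any admissible choice. The diagram of $E_\infty$-coalgebras $C_*(\tilde f_i)$ is $\pi$-equivariantly equivalent to the diagram of singular chains $C_*(\tilde M_i;\Z)$. The diagram of $E_\infty$-algebras $C^*(f_i)$ is equivalent to the diagram of singular cochains $C^*(M_i;\Z)$.
\end{theorem}

Theorem \ref{th:data} is proven in section \ref{s:transversality}, and the other two in section \ref{s:signs}.

\subsection{Two consequences}

The admissible data of \cite{MazI}, with their limits at infinite length taken in the $C^\infty$ topology, are admissible in our sense for examples (i) and (ii) of section \ref{ss:trees}. Indeed they are supported in the collars. The moduli spaces and the transversality conditions are the same, because the flow along each edge is a diffeomorphism. Applying Theorem \ref{th:count} to these examples, and Theorems \ref{th:data} and \ref{th:compare} to $WAs\subset W\cE$, we obtain:

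\begin{corollary}\label{cor:untwisted}
With the signs above, the moduli spaces of \cite{MazI} define \ombas-algebras and \ombas-morphisms, without twist, on closed manifolds of any dimension. Each of these algebra structures extends to an \ombe-algebra structure equivalent to $C^*(M;\Z)$.
\end{corollary}

Now take $I=\{0<\dots<r\}$. The operads $W\cE_J$, for $J\subsetneq I$, generate a cellular suboperad of $W\cE_I$. The same theorems give:

\begin{corollary}\label{cor:functor}
Let $M_0\to\dots\to M_r$ be smooth maps. Compatible admissible data for the proper subposets of $I$ extend to $I$. The resulting counts form a homotopy coherent diagram of $E_\infty$-algebras $C^*(f_r)\to\dots\to C^*(f_0)$, which is equivalent to the diagram of pullbacks of singular cochains.
\end{corollary}

\noindent For identity maps, the case $r=1$ gives continuation equivalences between any two choices. The case $r=2$ gives a homotopy, defined by tree counts, from the composite of two continuation morphisms to any third one. This answers the analogue of \cite[Problem 2]{MazI} for \ombe-morphisms.

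\section{Transversality}\label{s:transversality}

We prove Theorem \ref{th:data} one generating cell at a time. Suppose that the data are given on $\partial D_a$. They are continuous and bounded there, since the attaching map meets finitely many products of generating cells.

\subsection{Extension}

Fix a collar $b$, and let $Z\subset D_a$ be the open set on which its edge is present. Either $Z$ is empty or it contains $\mathring D_a$. If $Z\cap\partial D_a$ is empty we take $\X_b=0$. Otherwise, Dugundji's theorem \cite{Dug} extends $\X_b$ continuously from $Z\cap\partial D_a$ to $Z$. On $\mathring D_a$ the extension is a locally finite sum
\[\sum_\nu\chi_\nu(p)\,\X_b(p_\nu),\qquad p_\nu\in Z\cap\partial D_a,\]
where $(\chi_\nu)$ is a partition of unity subordinate to a suitable cover. We take the $\chi_\nu$ smooth. The extension is then smooth on $\mathring D_a$, and it is bounded because its values are convex combinations of boundary values.

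\subsection{Perturbation}

On each $M_{i_k}$ choose vector fields $Y_1,\dots,Y_N$ spanning all tangent spaces, and let $\theta_w^s$ be the flow of $\sum w_jY_j$. On a small ball around $0\in\mathbb{R}^N$, the map $w\mapsto\theta^1_w(z)$ is a submersion for every $z$. Choose also a continuous function $\chi:D_a\to[0,1]$ which vanishes exactly on $\partial D_a$ and is smooth on $\mathring D_a$.

Following the collar of the $k$-th leaf away from its vertex defines an isotopy $\psi^s$, $s\in[0,1]$. We replace it by $\theta^s_{\chi(p)w^k}\circ\psi^s$, where $w^k\in\mathbb{R}^N$ is small. This is the isotopy of a new perturbation. The new perturbation is continuous in $p$, smooth on $\mathring D_a$, and unchanged on $\partial D_a$.

The new holonomy is $\big(\prod_k\theta^1_{\chi(p)w^k}\big)\circ g_p$. For $p\in\mathring D_a$ it is a submersion as a function of $(w^1,\dots,w^n)$. By parametric transversality, almost every such parameter satisfies the finitely many transversality conditions attached to $a$. We extend the data to composites by grafting, which completes the induction. \qed

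\section{Compactness and signs}\label{s:signs}

We fix an admissible choice of perturbation data on $\cP$.

\subsection{Truncated trees}

Let $T\geqslant0$ and $p\in\cP$. We modify the tree $t(p)$ in two ways. Each internal free segment, of length $m\in[0,+\infty]$, is given the length $\min(m,2T)$. Each external free segment is given the length $T$. Following the vector fields from the end of the root to the ends of the leaves defines a map
\[g^T_p:M_i\longrightarrow M_{i_1}\times\dots\times M_{i_n}.\]
Multiplying all the vector fields by $u\in[0,1]$ gives maps $g_p^{T,u}$, with $g^{T,1}_p=g^T_p$. The identities of $\cP$ act by the identity.

These maps depend continuously on $(p,T,u)$. Indeed the data are bounded, so the flow along a collapsing edge tends to the identity. A grafted edge has a free segment of length $2T=T+T$, so $g^{T,u}$ is an action of $\cP$. For $u=0$ it is the diagonal action. All of this lifts equivariantly to the coverings.

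\subsection{The limit of long trees}

\begin{lemma}\label{lem:limit}
Let $T_\nu\to+\infty$, let $p_\nu\to p$ in $D_a$, and let $q_\nu\in F_kM_i$. Suppose that, for all $j$ and $\nu$, the $j$-th component of $g^{T_\nu}_{p_\nu}(q_\nu)$ lies outside $F_{k_j-1}$. Then $\sum_jk_j\leqslant k+|a|$, and the inequality is strict if $p\in\partial D_a$.
\end{lemma}

\begin{proof}
We begin with two remarks on the flow. Suppose that $z_\nu\to z\in W^U(x)$, that $s_\nu\to+\infty$ and that $\phi^{s_\nu}(z_\nu)\to z'\in W^S(y)$.
\begin{enumerate}[label=(\alph*)]
\item If $z_\nu\in F_k$ for all $\nu$, then $|y|\leqslant k$. Indeed $h(\phi^{-s}z')\leqslant k+\frac12$ for all $s\geqslant0$, and $\phi^{-s}z'\to y$.
\item We have $\phi^{s_\nu}(z_\nu)\in F_{|x|}$ for large $\nu$, and $|y|\leqslant|x|$. Indeed $h(\phi^sz)<|x|+\frac12$ for some $s$. Hence $\phi^sz_\nu\in F_{|x|}$ for large $\nu$, and we apply (a) to these points.
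\end{enumerate}

Write $p$ as a composite of points $p_v\in\mathring D_{a_v}$. Then $\sum_v|a_v|\leqslant|a|$, with strict inequality if $p\in\partial D_a$. For large $\nu$, every edge of $t(p)$ is present in $t(p_\nu)$. Passing to a subsequence, we may assume that the values of the truncated trees at the ends of all these edges and of their collars converge.

There are three kinds of edges. An edge which is absent from $t(p)$ has length tending to $0$. An edge of finite length in $t(p)$ is not truncated for large $\nu$. An infinite edge of $t(p)$, internal or external, has a truncated free segment whose length tends to $+\infty$.

In the limit we thus obtain, for each $v$, a point $q_v$ together with its image $g_{p_v}(q_v)$. Let $y_v$ and $x_{v,j}$ be the critical points such that $q_v\in W^S(y_v)$ and $g_{p_v}(q_v)\in\prod_jW^U(x_{v,j})$. The moduli space $\cT_{a_v}(y_v;x_{v,1},\dots)$ is nonempty, so admissibility gives
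\[\sum_j|x_{v,j}|\leqslant|y_v|+|a_v|.\]
If $w$ is grafted on the $j$-th leaf of $v$, then $|y_w|\leqslant|x_{v,j}|$ by (b). For the component containing the root, $|y_v|\leqslant k$ by (a). The critical point $x$ at the $j$-th leaf of $t(p)$ satisfies $|x|\geqslant k_j$ by the first assertion of (b). Summing over $v$ gives $\sum_jk_j\leqslant k+\sum_v|a_v|$.
\end{proof}

\begin{lemma}\label{lem:filtered}
For each generating cell $a$, the action $g^T$ is filtered on $a$ for all large $T$.
\end{lemma}

\begin{proof}
For a point of $\prod_jM_{i_j}$, let $k_j$ be the least integer such that its $j$-th component lies in $F_{k_j}$. The point lies outside $F_{k+|a|}$ exactly when $\sum k_j>k+|a|$. The filtrations are finite, so there are finitely many tuples $(k;k_1,\dots,k_n)$ to consider. A failure for arbitrarily large $T$ would then contradict Lemma \ref{lem:limit}, since $D_a$ is compact.
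\end{proof}

The same holds in the coverings, whose filtrations are pulled back. By Lemma \ref{lem:rectify}, we obtain a $C_*(\cP)$-coalgebra structure on the complexes $C_*(\tilde f_i)$, induced by a point of $\Act(\cP)$. It remains to identify its operations.

\subsection{The operations are the counts}

\begin{lemma}\label{lem:count}
Suppose that $m:=\sum|x_j|=|y|+|a|$. Then $\cT_a(y;x_1,\dots,x_n)$ is finite. For large $T$, its signed count is the coefficient of $x_1\otimes\dots\otimes x_n$ in $g^T_*(a\otimes y)$.
\end{lemma}

\begin{proof}
Put $U=\prod_jW^U(x_j)$, a cooriented submanifold of codimension $m$. The manifold $W^U(x)$ lies in $\{h\geqslant|x|\}$. It is closed in $\{h<|x|+1\}$, since its closure only adds unstable manifolds of critical points of higher degree. Hence $U$ misses $F_{m-1}$, and it is closed in the open neighborhood
\[\bigcup_{\sum k_j=m}\ \prod_j\{h<k_j+1\}\]
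of $F_m$. It meets the disc $\prod_jB_{x_j}$ once, transversely and positively. It meets no other disc of the basis of $H_m(F_m,F_{m-1})$. The coefficient of $x_1\otimes\dots\otimes x_n$ in a relative cycle is therefore its intersection number with $U$.

Take $T$ so large that $g^T$ is filtered on some $\cP_\alpha$ containing $a$. The class $g^T_*(a\otimes y)$ is represented by
\[g^T:\big(D_a\times B_y,\ \partial(D_a\times B_y)\big)\longrightarrow(F_m,F_{m-1}).\]
Let $Z^T=\{(p,q)\in D_a\times W^S(y):g^T_p(q)\in U\}$. The points of $W^S(y)$ outside the interior of $B_y$ lie in $F_{|y|-1}$. So $Z^T$ is a compact subset of the interior of $D_a\times B_y$.

We apply Lemma \ref{lem:limit} with $k=|y|$ and $k_j=|x_j|$. It shows that no sequence of points of $Z^{T_\nu}$, with $T_\nu\to+\infty$, can approach $\partial D_a$. There is hence a compact set $K\subset\mathring D_a$ such that $Z^T$ lies over $K$ for all large $T$.

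Over any compact subset of $\mathring D_a$ the internal lengths are bounded. For large $T$ we therefore have there
\[g^T_p=(\phi^T\times\dots\times\phi^T)\circ g_p\circ\phi^T.\]
The flow preserves $W^S(y)$ with its orientation, and $U$ with its coorientation. Thus $(p,q)\mapsto(p,\phi^Tq)$ identifies $Z^T$ with the part of $\cT_a(y;x_1,\dots,x_n)$ lying over $K$, and it preserves transversality and signs. Conversely, each point of the moduli space gives a point of $Z^T$ for large $T$, so it lies over $K$.

The moduli space is therefore compact and discrete, and its signed count is the intersection number with $U$. In the coverings the argument is the same, with the finitely many solutions sorted according to the lifts of the $x_j$.
\end{proof}

\subsection{Proof of Theorems \ref{th:count} and \ref{th:compare}}

By Lemmas \ref{lem:rectify}, \ref{lem:filtered} and \ref{lem:count}, the operations $\Delta_a$ form an equivariant coalgebra induced by a point of $\Act(\cP)$. This proves Theorem \ref{th:count}. Proposition \ref{prop:compare} then gives the first assertion of Theorem \ref{th:compare}. The statements on cochains follow by taking $\pi$ trivial and transposing. \qed

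\part{Further developments}

\section{Tree counts determine the homotopy type}

\begin{theorem}\label{th:type}
Let $M$ and $M'$ be closed connected manifolds, with Morse--Smale pairs and admissible data on $W\cE$. Let $C_*(\tilde f)$ and $C_*(\tilde f')$ be the \ombe-coalgebras of their universal covers. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The manifolds $M$ and $M'$ are homotopy equivalent.
\item For some isomorphism of fundamental groups, there is an equivariant \ombe-morphism $C_*(\tilde f)\to C_*(\tilde f')$ whose linear part is a quasi-isomorphism.
\item For some isomorphism $\pi_1M\cong\pi_1M'=:\pi$, the two coalgebras are equivalent as functors from $B\pi$ to $E_\infty$-coalgebras in $\cD$.
\end{enumerate}
When (i) holds, the morphism in (ii) can be defined by tree counts.
\end{theorem}

We deduce this from a statement about spaces. From now on we work in $\infty$-categories, and $C_*Y$ is the counital $E_\infty$-coalgebra of integral chains of a space $Y$.

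\begin{theorem}\label{th:spaces}
Let $\pi$ be a discrete group, and let $X$ and $Y$ be functors from $B\pi$ to simply connected spaces. If $C_*X$ and $C_*Y$ are equivalent as functors from $B\pi$ to $E_\infty$-coalgebras in $\cD$, then $X$ and $Y$ are equivalent.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:type}]
Assume (i). Choose a smooth homotopy equivalence and lift it to the universal covers. By Theorem \ref{th:data}, the two choices of data extend to $W\cE_{\{0<1\}}$. Theorems \ref{th:count} and \ref{th:compare} then give (ii). Section \ref{ss:dictionary} shows that (ii) implies (iii).

Assume (iii). By Theorem \ref{th:compare}, $C_*\tilde M$ and $C_*\tilde M'$ are equivariantly equivalent as non-counital coalgebras. In any symmetric monoidal $\infty$-category, a non-unital equivalence between unital commutative algebras lifts to a unital one \cite[\S5.4.4]{Lur}. We apply this in $\mathrm{Fun}(B\pi,\cD)^{op}$. Theorem \ref{th:spaces} then gives an equivariant equivalence $\tilde M\simeq\tilde M'$. Taking homotopy orbits gives $M\simeq M'$.
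\end{proof}

\section{Proof of Theorem \ref{th:spaces}}

We construct a map from the space of coalgebra morphisms $\Z\to C_*Y$ to $Y$, naturally in the simply connected space $Y$. Naturality will make it equivariant.

\subsection{Points with coefficients}

Let $\cU=\mathrm{Ind}(\cD^{op})$, formed in a larger universe. This is the $\infty$-category of exact functors from $\cD$ to spectra. It is presentably symmetric monoidal, and its commutative algebras are the lax symmetric monoidal exact functors. The Yoneda embedding $j:\cD^{op}\to\cU$ is symmetric monoidal, and the spectrum of maps from $jV$ to $\Gamma$ is $\Gamma(V)$. For a commutative algebra $\Gamma$ in $\cU$ we set
\[Y(\Gamma)=\Map_{\mathrm{CAlg}(\cU)}(jC_*Y,\Gamma).\]
This space depends functorially on the coalgebra $C_*Y$ alone. It preserves limits in $\Gamma$ and finite products in $Y$. For the unit $\one$ of $\cU$ we have $Y(\one)=\Map_{\mathrm{coAlg}}(\Z,C_*Y)$. The points of $Y$ give natural maps
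\[\eta_\Gamma:Y\longrightarrow Y(\one)\longrightarrow Y(\Gamma).\]

An $E_\infty$-algebra $R$ over $\Z$ defines the commutative algebra $V\mapsto R\otimes V$, which we also denote by $R$. Then $Y(R)$ is the space of morphisms of $R$-coalgebras $R\to C_*(Y;R)$. Indeed, base change extends to a symmetric monoidal left adjoint $\cU\to\mathrm{Ind}(\mathrm{Mod}_R^{op})$, whose right adjoint sends the unit to $R$.

\begin{lemma}\label{lem:criterion}
Let $O_\beta\to O$ be a cocone of commutative algebras in $\cU$. Suppose that
\[\Map_\cU(O^{\otimes m},\Gamma)\longrightarrow\lim_\beta\Map_\cU(O_\beta^{\otimes m},\Gamma)\]
is an equivalence for every $m\geqslant0$. Then $\Map_{\mathrm{CAlg}}(O,\Gamma)\to\lim_\beta\Map_{\mathrm{CAlg}}(O_\beta,\Gamma)$ is an equivalence.
\end{lemma}

\begin{proof}
The bar resolution gives $\Map_{\mathrm{CAlg}}(O,\Gamma)=\Tot\Map_\cU(\Sym^{\circ\bullet}O,\Gamma)$. Each iterate $\Sym^{\circ q}O$ is, naturally in $O$, a sum of homotopy orbits of tensor powers of $O$.
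\end{proof}

\subsection{The $p$-adic points}

Let $k=\overline{\mathbb{F}}_p$, and let $Y_p^\wedge$ be the $p$-completion of the simply connected space $Y$. We use two known results.
\begin{enumerate}[label=(\alph*)]
\item The functor $C_*(-;k)$ from $p$-complete nilpotent spaces to $E_\infty$-coalgebras over $k$ is fully faithful \cite[Theorem 1.2]{BB}. In particular $\eta_k:Y\to Y(k)$ is a $p$-completion.
\item For a connected space $Y$, the coalgebra $C_*(Y;k)$ is formally étale \cite[Theorem C]{Rie}. This means that, for every connective $k$-module $N$, base change to the trivial square-zero extension $k\oplus N$ induces an equivalence on the spaces of morphisms from connective coalgebras to $C_*(Y;k)$. In particular $Y(k)\to Y(k\oplus\Sigma k)$ is an equivalence.
\end{enumerate}

Let $W_m(k)$ be the ring of Witt vectors of length $m$. Taking limits in $\cU$, we define
\[\Z_p=\lim_m\Z/p^m,\qquad \W_p=\lim_mW_m(k),\qquad\Zh=\prod_p\Z_p,\qquad\W=\prod_p\W_p,\qquad\A=\Zh\otimes\Q.\]
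Thus $\Zh(V)=\prod_pV_p^\wedge$ and $\A(V)=\Zh(V)\otimes\Q$. We also put $\widehat Y=\prod_pY^\wedge_p$.

The map $Y\to Y_p^\wedge$ is an equivalence on chains with coefficients in $\Z/p^m$. So $\eta$ gives natural maps $Y_p^\wedge\to Y_p^\wedge(\Z_p)\simeq Y(\Z_p)$. Their product is a natural map
\[s:\widehat Y\longrightarrow Y(\Zh)\]
whose restriction to $Y$ is $\eta_{\Zh}$. Let $\iota:Y(\Zh)\to Y(\W)$ and $c:Y(\Zh)\to Y(\A)$ be the changes of coefficients.

\begin{proposition}\label{prop:padic}
The map $\iota s:\widehat Y\to Y(\W)$ is an equivalence.
\end{proposition}

\begin{proof}
The ring $W_{m+1}(k)$ is a square-zero extension of $W_m(k)$ by $k$. It is therefore a pullback $W_m(k)\times_{k\oplus\Sigma k}k$ of $E_\infty$-algebras over $\Z$ \cite[\S7.4.1]{Lur}. By (b), the map $Y(W_{m+1}(k))\to Y(W_m(k))$ is an equivalence. Hence $Y(\W_p)\simeq Y(k)$, and we conclude by (a).
\end{proof}

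\subsection{The arithmetic square}

\begin{proposition}\label{prop:square}
For every simply connected space $Y$, the map $\eta_\Q$ is a rationalization and the natural square
\[\begin{tikzcd}
Y\arrow[r]\arrow[d,"\eta_\Q"'] & \widehat Y\arrow[d,"cs"]\\
Y(\Q)\arrow[r] & Y(\A)
\end{tikzcd}\]
is cartesian.
\end{proposition}

\begin{proof}
Let $\Gamma$ be $\Q$ or $\A$. This functor is exact, preserves connectivity and takes rational values. It kills the groups of bounded exponent, and it sends free abelian groups to vector spaces in degree $0$.

\emph{Step 1: fibrations and Postnikov towers.} Let $F\to E\to B$ be a fiber sequence with $B$ simply connected. By the Eilenberg--Moore theorem \cite{EM}, $C_*F\simeq\Tot C_*(E\times B^\bullet)$. The $q$-th layer of this totalization is $\Sigma^{-q}C_*E\otimes(\tilde C_*B)^{\otimes q}$, which is $q$-connective. So $\Gamma$ preserves the totalization. The same holds for $F^m\to E^m\to B^m$. By Lemma \ref{lem:criterion},
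\[F(\Gamma)\simeq\Tot\big(E(\Gamma)\times B(\Gamma)^\bullet\big)\simeq\mathrm{fib}\big(E(\Gamma)\to B(\Gamma)\big).\]
In the same way, connectivity and Lemma \ref{lem:criterion} give $Y(\Gamma)\simeq\lim_n(P_nY)(\Gamma)$, where $P_nY$ is the Postnikov tower.

Completion and rationalization also preserve fiber sequences of simply connected spaces and limits of Postnikov towers \cite{BK}. The class of spaces satisfying the proposition is thus closed under these two operations. Now $P_nY$ is the fiber of a map $P_{n-1}Y\to K(\pi_nY,n+1)$. Moreover a free resolution $0\to G_1\to G_0\to G\to0$ exhibits $K(G,n)$ as the fiber of $K(G_1,n+1)\to K(G_0,n+1)$. It is therefore enough to treat $K=K(G,n)$, with $G$ free of any rank and $n\geqslant2$.

\emph{Step 2: a uniform bound.} Let $V=\Sigma^nG$, and let $u:C_*K\to V$ be the fundamental class. The iterated diagonal, followed by $u^{\otimes r}$, gives a map from $H_{nr}(K)$ to the group $S_r=H_{nr}(V^{\otimes r})^{\Sigma_r}$. We claim that its kernel and cokernel have bounded exponent. We also claim that $H_d(K)$ has bounded exponent when $n$ does not divide $d$.

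For $G$ of finite rank, these groups are finitely generated and the claims follow from the rational homology of $K(\Z,n)$. In general, choose a basis of $G$. The coordinate projections split $H_d(K)$ and $S_r$, compatibly, into summands indexed by the finite subsets $\Xi$ of the basis. The summand of $H_d(K)$ is $\tilde H_d(K(\Z,n)^{\wedge\Xi})$. In degree $d$, both summands vanish if $n|\Xi|>d$, and the map between them depends only on $|\Xi|$. Only finitely many maps of finitely generated groups occur, which proves the claims.

\emph{Step 3: Eilenberg--MacLane spaces.} The class $u$ defines a morphism of algebras $\Sym(jV)\to jC_*K$. Mapping it to $\Gamma$ gives
\[\Gamma(C_*K)\longrightarrow\prod_{r\geqslant0}\Gamma(V^{\otimes r})^{h\Sigma_r}.\]
The $r$-th factor is a rational vector space in degree $nr$. The norm map identifies it with $\Gamma(S_r)$. By Step 2, each $\Gamma(H_d(K))$ is concentrated in degree $0$, so that $\pi_d\Gamma(C_*K)=\Gamma(H_d(K))$, and the displayed map is an equivalence.

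The $m$-th tensor power of $\Sym(jV)\to jC_*K$ is the same morphism for the group $G^m$. Lemma \ref{lem:criterion} therefore shows that $u$ induces an equivalence $K(\Gamma)\simeq\Omega^\infty\Gamma(V)$.

The composite $\widehat K\to K(\Zh)\to\Omega^\infty\Zh(V)$ is an equivalence as well, because its $p$-th factor extends the $p$-completion $K\to\Omega^\infty V_p^\wedge$. Thus $u$ identifies the square of the proposition with $\Omega^\infty$ of the arithmetic square
\[V\simeq(V\otimes\Q)\times_{\A(V)}\Zh(V).\qedhere\]
\end{proof}

\subsection{The retraction}

\begin{proposition}\label{prop:retraction}
There is a map $r:Y(\one)\to Y$, natural in the simply connected space $Y$, such that $\eta_\Gamma\circ r$ is homotopic to the canonical map $Y(\one)\to Y(\Gamma)$ for $\Gamma=\Q$ and for $\Gamma=\W$.
\end{proposition}

\begin{proof}
The Frobenius $\sigma$ defines an action of the group $\Z$ on $\W$, and the map $\Zh\to\W$ is invariant. The exact sequences
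\[0\longrightarrow\Z/p^m\longrightarrow W_m(k)\xrightarrow{\ \sigma-1\ }W_m(k)\longrightarrow0\]
show that $\Zh\simeq\W^{h\Z}$. Taking homotopy fixed points of $\Zh\to\W$ hence gives a morphism of $\Zh$-algebras
\[\beta:\Zh^{S^1}\longrightarrow\W^{h\Z}\simeq\Zh.\]

The equivalence $\iota s$ of Proposition \ref{prop:padic} is equivariant for the trivial action of $\Z$ on $\widehat Y$. On homotopy fixed points it gives a natural equivalence
\[\theta:\ \widehat Y^{S^1}\xrightarrow{\ s\ }Y(\Zh)^{S^1}=Y(\Zh^{S^1})\xrightarrow{\ \beta\ }Y(\Zh).\]
Let $\mathrm{ev}$ be the evaluation at the base point of $S^1$, and put $e=\mathrm{ev}\circ\theta^{-1}:Y(\Zh)\to\widehat Y$. Since $\mathrm{ev}$ is the map which forgets the fixed point structure, we have $\iota se\simeq\iota$.

We claim that also $cse\simeq c$, naturally in $Y$. The algebra $\Q^{S^1}$ is the free $E_\infty$-algebra over $\Q$ on one class of cohomological degree $1$. Hence $\A^{S^1}$ is the free $\A$-algebra on such a class, and the space of $\A$-algebra morphisms $\A^{S^1}\to\A$ is
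\[\Omega^\infty\Sigma\A(\Z)=K\big((\textstyle\prod_p\Z_p)\otimes\Q,\,1\big).\]
This space is connected. We choose, once and for all, a path in it from $\beta\otimes\Q$ to $\mathrm{ev}$. It gives a homotopy $c\theta\simeq cs\circ\mathrm{ev}$ which is natural in $Y$. This proves the claim.

Consider now the two maps $Y(\one)\to Y(\Q)$ and $Y(\one)\to Y(\Zh)\xrightarrow{e}\widehat Y$. By the claim, their composites to $Y(\A)$ are naturally homotopic. By Proposition \ref{prop:square} they define a natural map
\[r:Y(\one)\longrightarrow Y(\Q)\times_{Y(\A)}\widehat Y\simeq Y.\]
The assertion for $\Q$ holds by construction. The assertion for $\W$ follows from $\iota se\simeq\iota$.
\end{proof}

\subsection{Conclusion}

Let $\varphi:C_*X\to C_*Y$ be an equivalence of coalgebras with $\pi$-action. It induces equivariant equivalences $\varphi_\Gamma:X(\Gamma)\to Y(\Gamma)$, naturally in $\Gamma$. Since $\eta$ and $r$ are natural, the composite
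\[\psi:X\xrightarrow{\ \eta\ }X(\one)\xrightarrow{\ \varphi_\one\ }Y(\one)\xrightarrow{\ r\ }Y\]
is a morphism of functors on $B\pi$.

By Proposition \ref{prop:retraction}, we have $\eta_\Gamma\psi\simeq\varphi_\Gamma\eta_\Gamma$ for $\Gamma=\Q$ and for each factor $\Gamma=\W_p$ of $\W$. By Propositions \ref{prop:square} and \ref{prop:padic}, these maps $\eta_\Gamma$ are the rationalization and the $p$-completions. So $\psi$ is an isomorphism on homology with coefficients in $\Q$ and in every $\mathbb{F}_p$, and hence on integral homology. As $X$ and $Y$ are simply connected, $\psi$ is an equivalence. \qed

\end{document}
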